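\documentclass[a4paper]{article}

\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{assum}{Assumption}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\tin}{\tau_{\rm in}}
\newcommand{\tout}{\tau_{\rm out}}

\title{A priority feedback that minimizes the hospital peak in the risk-structured SIR model under a large budget constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We minimize the peak of hospital occupancy in the SIR model when individuals differ in risk and each of them can be given a separate, imperfect protection, under an $L^1$ budget $Q$. For any risk distribution and any hospital delay with finite mean, the optimal peak is $K/(Q+O(1))$ with an explicit constant $K$. It is attained to this accuracy by a feedback that releases people in order of increasing risk, as fast as the hospitals allow. When the budget is large and counted in person-days, targeting divides the best untargeted peak by less than $2/{\cal R}_c$, where ${\cal R}_c$ is the reproduction number under full protection. This bound is sharp.
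\end{abstract}

\section{Introduction}

The reason for flattening an epidemic curve is to protect hospitals. In the SIR model \cite{KM} with a single control for the whole population, it is known how to do this best. Morris et al.\ \cite{Morris} minimized the peak prevalence for an intervention of given duration. Molina and Rapaport \cite{MR} did so under an $L^1$ budget. They proved the optimality of the ``null-singular-null'' (NSN) feedback, which holds the prevalence constant until herd immunity. The dual problem, in which the cost is minimized under a capacity constraint, is solved in \cite{Miclo,AFG,FG}, and the final size is treated in \cite{BL}. In these works hospital pressure is at best a fixed multiple of the prevalence. In reality it comes with a delay, and mostly from a small part of the population. One therefore has to decide {\em whom} to protect as well as when.

This question was much debated during the COVID-19 pandemic. Acemoglu et al.\ \cite{ACWW} computed optimal lockdowns for three age groups and found large gains from targeting. Chikina and Pegden \cite{CP} and Zhao et al.\ \cite{Zhao} simulated releases by age, while Smith, Yates and Ashby \cite{SYA} showed by simulation that such strategies suffer badly from imperfect shielding. The closest analytical work is that of Loertscher and Muir \cite{LM}, who obtain a bang-bang lockdown for a heterogeneous, homogeneously mixing population under a capacity constraint. The idea of releasing low-risk people first is thus not new. To our knowledge, however, the optimal peak has not been determined for such a model, and no bound on the benefit of targeting is available.

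We give both, in the regime of large budgets, or equivalently of a small hospital capacity. The state and the control are infinite dimensional and the constraint involves a delay, so the planar argument of \cite{MR}, based on Green's Theorem, does not apply. We prove instead that the priority order is both the fastest route to herd immunity and, on time average, the cheapest protection at each stage of that route. The problem then resembles single-machine scheduling \cite{Smith}, with the hospital as the machine. The feedback is optimal among all measurable controls up to a bounded amount of budget, while the budget itself tends to infinity. We do not claim that it is the exact minimizer at a fixed budget.

Section \ref{secDef} states the problem. Section \ref{secFeedback} introduces the feedback and the constant $K$. Section \ref{secOpt} contains the main result, and Section \ref{secNum} compares it with the NSN strategy.

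\section{Definitions and problem statement}
\label{secDef}

Individuals are labelled by $x\in[0,1]$. Let $s(t,x)$ be the probability that $x$ is still susceptible at time $t$, and let $I(t)$ be the mass of infectives, the initial mass of susceptibles being the unit. The model is
\begin{equation}\label{model}
\left\{\begin{array}{ll}
\partial_t s=-\beta(1-u)\,s\,I, & s(0,\cdot)=1,\\[1mm]
\displaystyle \dot I=\beta I\int_0^1(1-u)s\,dx-\gamma I,\qquad & I(0)=I_0>0 .
\end{array}\right.
\end{equation}
A control is any measurable function $u(t,x)$ with values in $[0,\bar u]$, where $\bar u\le1$. It reduces the rate at which $x$ is infected. We write $\eps:=1-\bar u$ for the leak of the strongest protection.

\begin{assum}\label{A1}
${\cal R}_0:=\beta/\gamma>1$ and ${\cal R}_c:=\eps{\cal R}_0<1$.
\end{assum}

An infection of $x$ causes on average $h(x)$ days in hospital, and we put $\bar h:=\int_0^1h\,dx$. These days are spread over the time since infection according to a probability measure $\kappa$ on $[0,\infty)$ with finite mean. The rate at which hospital days are committed and the hospital occupancy are
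\[
A(t):=\beta I\int_0^1h\,(1-u)s\,dx,\qquad H(t):=\int A(t-\xi)\,\kappa(d\xi).
\]
For $t<0$, $A$ is a given measurable function with values in $[0,\beta\bar hI_0]$, which accounts for the initial cases. The budget is spent at the rate
\[
q(t):=\int_0^1c(x)\,u(t,x)\,\big(\omega+(1-\omega)s(t,x)\big)\,dx ,
\]
where $\omega\in[0,1]$. If $\omega=1$, everyone under protection bears its cost. If $\omega=0$, those who have already been infected are exempt. The problem is
\begin{equation}\label{pb}
V(Q):=\inf\Big\{\operatorname*{ess\,sup}_{t\ge0}H(t)\ ;\ \int_0^\infty q(t)\,dt\le Q\Big\}.
\end{equation}
The problem of \cite{MR} corresponds to controls independent of $x$, with $\bar u=c=\omega=1$, $h=1/\gamma$, $\kappa(d\xi)=\gamma e^{-\gamma\xi}d\xi$ and $A=I_0$ in the past. In that case $H=I$.

\begin{assum}\label{A2}
The function $h$ is nondecreasing and $c$ is nonincreasing. Both are right-continuous and lie between two positive constants.
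\end{assum}

\begin{rem}
When $c$ is constant, this monotonicity is no restriction, since individuals can be labelled by increasing risk. The same is true for an arbitrary $c$ when $h$ is constant. A relative infectivity $b(x)$ of mean one is included by replacing $dx$, $h$, $c$ with $b\,dx$, $h/b$, $c/b$ and relabelling.
\end{rem}

\begin{rem}
Suppose that $\omega=0$ and that $h$ and $c$ are constant on the intervals $X_1,\dots,X_n$ of a partition. Put $S_i:=\int_{X_i}s\,dx$ and $u_i:=\int_{X_i}us\,dx/S_i$. Then $\dot S_i=-\beta(1-u_i)S_iI$, $A=\beta I\sum h_i(1-u_i)S_i$ and $q=\sum c_iu_iS_i$. Problem \eqref{pb} is therefore equivalent to the $n$-group problem with one control per group.
\end{rem}

Throughout, $C$ and the constants in $O(\cdot)$ depend only on $\beta,\gamma,\bar u,h,c,\omega,\kappa$, and so does the meaning of ``$P$ small''. They never depend on $I_0$, on $P$ or on the control.

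\section{The priority feedback}
\label{secFeedback}

Let $S_h:=1/{\cal R}_0$ be the immunity threshold, and put
\[
\tau(t):=\beta\int_0^tI,\quad S:=\int_0^1s\,dx,\quad a:=\int_0^1(1-u)s\,dx,\quad J:=\int_0^1h(1-u)s\,dx,\quad T:=\int_0^1h(1-s)\,dx .
\]
Thus $A=\beta IJ=\dot T$. The cumulative force of infection $\tau$ is increasing, and we often use it as a clock. For every control, \eqref{model} gives
\begin{equation}\label{basic}
\partial_\tau s=-(1-u)s,\qquad \frac{dI}{d\tau}=a-S_h,\qquad S+I=1+I_0-S_h\tau,\qquad e^{-\tau}\le s\le e^{-\eps\tau}.
\end{equation}

\begin{defi}
The {\em priority feedback} of level $P>0$ is $u=\bar u\,\mathbf 1_{\{x>y\}}$, where $y=y(s,I)$ is the largest number in $[0,1]$ such that
\[
\beta I\Big(\int_0^yhs\,dx+\eps\int_y^1hs\,dx\Big)\le P ,
\]
and $y=0$ if there is none.
\end{defi}

We shall see that this strategy has three phases:
\begin{enumerate}
\item nobody is protected until $A$ reaches $P$;
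\item the individuals above the threshold $y$ are fully protected, the others not at all, and $y$ is adjusted to keep $A=P$;
\item once $y$ has returned to $1$, nobody is protected again.
\end{enumerate}
Its definition involves none of $\gamma$, $\kappa$, $c$ and $\omega$.

\begin{lem}\label{lemwp}
The closed-loop system has a unique solution on $[0,\infty)$, and $y$ is locally Lipschitz in time.
\end{lem}

\begin{proof}
Where $s$ is bounded below, the bracket in the definition increases in $y$ with slope $\bar uhs$, which is bounded below. Hence $y$ is a locally Lipschitz function of $(s,I)\in L^1\times(0,\infty)$ on such sets, and so is $u\in L^1$. Picard iteration applies to the integrated equations for $\log s$ and $\log I$. The solution is global because $I_0e^{-\gamma t}\le I\le1+I_0$, which also bounds $s$ below on bounded time intervals.
\end{proof}

As $P\to0$, we expect the exposed mass $a$ to stay at the critical value $S_h$. This leads to the following explicit profile.

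\begin{defi}\label{defK}
Let $\tau_h:={\cal R}_0-1$ and
\[
y^\star(\tau):=1-\frac{S_h}{\bar u}\,e^{\eps\tau}(\tau_h-\tau)_+,\qquad r(x):=\min\{\tau\ge0\,;\ y^\star(\tau)\ge x\},
\]
\[
u^\star:=\bar u\,\mathbf 1_{\{x>y^\star(\tau)\}},\qquad s^\star(\tau,x):=\exp\big(-\eps\tau-\bar u\,(\tau-r(x))_+\big).
\]
Define $S^\star,a^\star,J^\star,T^\star$ from $(u^\star,s^\star)$ as above, and put
\begin{equation}\label{K}
w(\tau):=\omega+(1-\omega)e^{-\eps\tau},\qquad \varphi(\tau):=w(\tau)\,\bar u\int_{y^\star(\tau)}^1c\,dx,\qquad K:=\int_0^{\tau_h}\varphi\,J^\star\,d\tau .
\end{equation}
\end{defi}

Here $r(x)$ is the value of the clock at which $x$ is released, and $\varphi$ is the spending rate of $(u^\star,s^\star)$.

\begin{lem}\label{lemstar}
One has $y^\star(0)>0$. On $[0,\tau_h]$ one has $S^\star=1-S_h\tau$ and $a^\star=S_h$, and the functions $y^\star$, $T^\star$ and $-\varphi$ are Lipschitz with derivatives between two positive constants. Moreover
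\begin{equation}\label{Kparts}
K=\int_0^{\tau_h}T^\star\,|\varphi'|\,d\tau .
\end{equation}
\end{lem}

\begin{proof}
The inequality $y^\star(0)>0$ means $\bar u>1-S_h$, that is ${\cal R}_c<1$. On $[0,\tau_h]$ we have $\bar u\,(y^\star)'=S_he^{\eps\tau}(1-\eps(\tau_h-\tau))$, and $\eps\tau_h\le{\cal R}_c<1$. This proves the claim on $y^\star$, and the claim on $\varphi$ follows because $w$ is positive and nonincreasing.

Consequently $\partial_\tau s^\star=-(1-u^\star)s^\star$, and $s^\star=e^{-\eps\tau}$ for $x>y^\star$. Therefore
\[
-\frac{dS^\star}{d\tau}=a^\star=S^\star-\bar u(1-y^\star)e^{-\eps\tau}=S^\star-S_h(\tau_h-\tau).
\]
The solution with $S^\star(0)=1$ is $1-S_h\tau$, so $a^\star=S_h$ and $(T^\star)'=J^\star\in[h(0)S_h,h(1)S_h]$. An integration by parts gives \eqref{Kparts}.
\end{proof}

For $\omega=1$, formula \eqref{Kparts} reads
\begin{equation}\label{Kdouble}
K=\bar u\int_0^1\!\!\int_0^1c(x)\,h(z)\Big(1-e^{-\eps r(x)-\bar u(r(x)-r(z))_+}\Big)\,dz\,dx ,
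\end{equation}
and $r(x)=({\cal R}_0x-1)_+$ when $\bar u=1$.

\section{Optimal strategy}
\label{secOpt}

We begin with the budget spent by the feedback. From now on we write $Z(\tau,y):=\int_y^1s\,dx$ and $Z^\star(\tau,y):=\int_y^1s^\star dx$.

\begin{prop}\label{propup}
Let $P$ be small and $\beta\bar hI_0\le P$. The priority feedback of level $P$ ensures $H\le P$. It intervenes on a single time interval, of length $T^\star(\tau_h)/P+O(1)$. Uniformly in $t$,
\begin{equation}\label{upper}
\int_0^tq=\frac1P\int_0^{\tau(t)}\varphi J^\star d\tau+O(1),\qquad\text{and}\qquad \int_0^\infty q=\frac KP+O(1).
\end{equation}
\end{prop}

\begin{proof}
{\em Step 1: entry.} Put $A_1:=\beta I\int_0^1 hs\,dx$, so that $y<1$ exactly when $A_1>P$. The function $A_1$ is $C^1$ in $\tau$, and wherever $y=1$,
\begin{equation}\label{A1der}
\frac{dA_1}{d\tau}=\frac{A_1}{I}\,(S-I-S_h).
\end{equation}
Initially $y=1$, $s=e^{-\tau}$ and $I=I_0+1-e^{-\tau}-S_h\tau$. Hence $A_1$ reaches $P$ at some $\tin=O(P)$. At this point $I=O(P)$ and $S=1-O(P)$, so \eqref{A1der} is positive, and $y<1$ immediately afterwards.

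Let $(\tin,\tout)$ be the maximal interval on which
\begin{equation}\label{boot}
0<y<1,\qquad a>S_h/2,\qquad \tau<\tau_h+1 .
\end{equation}
On this interval $\beta IJ=P$ and $h(0)S_h/2\le J\le h(1)$. Thus $P/C\le I\le CP$, and $\tout$ is reached in finite time.

{\em Step 2: $a$ relaxes quickly to $S_h$.} Since $|\partial_\tau s|\le1$, the increments between $\tau$ and $\tau+\sigma$ are
\[
\Delta a=\bar u\int_{y(\tau)}^{y(\tau+\sigma)}s(\tau,x)\,dx+O(\sigma),\qquad
\Delta J=\bar u\int_{y(\tau)}^{y(\tau+\sigma)}h(x)s(\tau,x)\,dx+O(\sigma).
\]
At almost every $\tau$ we therefore have $a'=\vartheta J'+O(1)$ for some $\vartheta\in[1/h(1),1/h(0)]$. Differentiating $\beta IJ=P$ and using \eqref{basic} gives $J'=-\beta J^2(a-S_h)/P$. Hence
\[
(a-S_h)'=-k\,(a-S_h)+O(1)\quad\text{with } k\ge\frac1{CP}.
\]
As $0<a(\tin)-S_h<1$, it follows that
\begin{equation}\label{relax}
-CP\le a-S_h\le e^{-(\tau-\tin)/(CP)}+CP .
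\end{equation}
In particular $\eta:=|a-S_h|+P$ satisfies $\int_{\tin}^{\tout}\eta\,d\tau=O(P)$.

{\em Step 3: $y$ follows $y^\star$.} By \eqref{basic},
\[
\bar uZ(\tau,y)=S-a=S_h(\tau_h-\tau)+(S_h-a)+O(P).
\]
The left side is nonnegative, so \eqref{relax} gives $\tout\le\tau_h+CP$. The identity can then be written
\begin{equation}\label{Zid}
\bar uZ(\tau,y)=\bar u(1-y^\star)e^{-\eps\tau}+(S_h-a)+O(P).
\end{equation}
Since $Z(\tau,y)\le(1-y)e^{-\eps\tau}$, we get $y-y^\star\le C\eta$.

For the opposite bound, let $m(\tau,x)$ be the measure of $\{\sigma\le\tau\,;\,y(\sigma)\ge x\}$. Then $s=e^{-\eps\tau-\bar um}\ge e^{-\eps\tau}-m$. Because $y^\star$ is nondecreasing,
\[
\int_{y^\star(\tau)}^1m\,dx=\int_0^\tau\big(y(\sigma)-y^\star(\tau)\big)_+d\sigma\le\tin+C\int_{\tin}^\tau\eta\,d\sigma=O(P).
\]
If $y<y^\star$, we deduce $Z(\tau,y)\ge(1-y^\star)e^{-\eps\tau}-CP+(y^\star-y)e^{-\tau}$. Comparing with \eqref{Zid} and using $S_h-a\le CP$, we conclude that in all cases
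\begin{equation}\label{track}
-CP\le y-y^\star\le C\eta .
\end{equation}

{\em Step 4: exit.} For small $P$ we now have $y\ge y^\star(0)/2$, $a\ge3S_h/4$ and $\tau\le\tau_h+1/2$ on $(\tin,\tout)$. The only condition of \eqref{boot} that can fail at $\tout$ is thus $y<1$. So $A_1$ returns to $P$ from above, and \eqref{A1der} gives $S-I\le S_h$ at $\tout$. With \eqref{basic}, this shows that $\tout=\tau_h+O(P)$.

Continue the trajectory with $u=0$. Then $d(S-I)/d\tau=S_h-2S$, which is negative whenever $S-I=S_h$. Hence $S-I\le S_h$ persists and $A_1$ does not increase. By uniqueness, this continuation is the closed-loop solution. Thus $A\le P$ at all times, including negative ones, and $H\le P$.

{\em Step 5: budget.} On $(\tin,\tout)$, \eqref{track} gives $\|u-u^\star\|_{L^1}\le C\eta$. Therefore
\[
\|s-s^\star\|_{L^1}\le\int_0^\tau\|u-u^\star\|_{L^1}\,d\sigma=O(P),
\]
and so $J=J^\star+O(\eta)$ and $q=\varphi+O(\eta)$. On this interval $dt=J\,d\tau/P$, and outside it $q=0$. The length of the intervention and \eqref{upper} follow, since $\int\eta\,d\tau$, $\tin$ and $\tout-\tau_h$ are $O(P)$.
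\end{proof}

We turn to arbitrary controls. The next lemma says that none of them can reach a given value of the clock at a much lower hospital cost than the profile $s^\star$. The distance to this profile is measured by
\[
D(\tau):=\int_{(0,1]}|Z(\tau,y)-Z^\star(\tau,y)|\,dh(y).
\]

\begin{lem}\label{lemfast}
Let $\beta\bar hI_0\le P$, and let $u$ be a control with $H\le P$. Then, for a constant $C_1$:
\begin{enumerate}
\item[(i)] $I\le C_1P$ and $|S-(1-S_h\tau)|\le C_1P$ at all times;
\item[(ii)] $T(t)-T(t')\le P(t-t')+CP$ for $0\le t'\le t$;
\item[(iii)] $T\ge T^\star(\tau)+D(\tau)-CP$ as long as $\tau\le\tau_h$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose $L$ with $\kappa([0,L])\ge1/2$. For every $t\ge0$,
\[
\frac12\int_t^{t+1}A\le\int_t^{t+L+1}H\le(L+1)P .
\]
Since $\dot I\le A/h(0)-\gamma I$, summing over unit intervals gives $I\le I_0+2(L+1)P/(h(0)(1-e^{-\gamma}))$. The bound on $S$ follows from \eqref{basic}.

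(ii) By (i), $A\le CP$ on the whole real line. Hence $\int_{t'}^tA\le\int_{t'-\xi}^{t-\xi}A+CP\xi$ for all $\xi\ge0$. It remains to integrate with respect to $\kappa$, which has a finite mean.

(iii) We claim that $Z\le Z^\star+2C_1P$. If $\tau\le r(y)$, then
\[
Z(\tau,y)\le(1-y)e^{-\eps\tau}=Z^\star(\tau,y).
\]
Suppose that $\tau>r(y)$. By the previous case and (i), $S-Z\ge S^\star-Z^\star-C_1P$ when the clock equals $r(y)$. From then on, $S-Z=\int_0^ys\,dx$ decays at rate at most one. The quantity $S^\star-Z^\star$ decays at rate exactly one, because every $x\le y$ has been released. So $S-Z\ge S^\star-Z^\star-C_1P$ still holds at $\tau$, and (i) gives the claim.

The claim implies $Z^\star-Z\ge|Z^\star-Z|-4C_1P$. We conclude with the identity
\[
T-T^\star=\int_0^1h\,(s^\star-s)\,dx=h(0)(S^\star-S)+\int_{(0,1]}(Z^\star-Z)\,dh(y). \qedhere
\]
\end{proof}

A control may spend less than $\varphi(\tau)$ for a while, by letting the epidemic grow. The following lemma shows that alternating such periods with stricter ones saves almost nothing.

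\begin{lem}\label{lemcheap}
There are constants $C_2,C_3>0$ with the following property. Let $P$ be small, let $u$ be as in Lemma \ref{lemfast}, and put $\varphi_P:=(\varphi-C_2P)_+$. Then for $0\le t'\le t\le\infty$,
\begin{equation}\label{cheap}
\int_{t'}^tq\ \ge\ \int_{t'}^t\varphi_P(\tau)\,dt''-C_3\log\frac{C_1P}{I(t')} .
\end{equation}
\end{lem}

\begin{proof}
Assume first that $t<\infty$ and $\tau(t)\le\tau_h$. By \eqref{basic}, the function $z:=e^{\eps\tau}us$ satisfies $0\le z\le u\le\bar u$. Hence $q\ge w\int cz\,dx$. As $c$ is nonincreasing, $(c(x)-c(y^\star))(z-u^\star)\ge0$ for all $x$. Moreover $\int z\,dx=e^{\eps\tau}(S-a)$ and $\int u^\star dx=e^{\eps\tau}(S^\star-S_h)$. Therefore
\[
q\ge\varphi+\lambda\,(S-S^\star)-\lambda\,(a-S_h),\qquad \lambda(\tau):=w(\tau)e^{\eps\tau}c(y^\star(\tau)).
\]
Let $\ell:=\log(C_1P/I)$. By Lemma \ref{lemfast}, $\ell\ge0$. By \eqref{model}, $\dot\ell=-\beta(a-S_h)$. Thus
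\[
q\ge\varphi-CP+\lambda\dot\ell/\beta .
\]
The multiplier $\lambda$ is the product of a smooth positive function and a bounded, positive, nonincreasing one. So $0\le\lambda\le C$, and $d\lambda\le C\,d\tau$ as measures. Integrating by parts and using $I\ell\le C_1P$, we find
\[
\int_{t'}^t\lambda\,d\ell\ \ge\ -C\ell(t')-C\int_{t'}^t\ell\,\beta I\,dt''\ \ge\ -C\ell(t')-CP(t-t').
\]
This proves \eqref{cheap} with $\varphi-C_2P$ in place of $\varphi_P$.

Let $\tau_P=\tau_h-O(P)$ be the point where $\varphi=C_2P$. If $\tau(t')\ge\tau_P$, then \eqref{cheap} is trivial. Otherwise we apply the above up to $t$ or up to the time at which $\tau=\tau_P$, whichever comes first, and use $q\ge0=\varphi_P$ afterwards. The case $t=\infty$ follows by monotone convergence.
\end{proof}

We can now state the main result.

\begin{thm}\label{main}
Under Assumptions \ref{A1} and \ref{A2}, there are constants $C,P_0>0$ such that the following holds whenever $\beta\bar hI_0\le P\le P_0$. Every control with $H\le P$ satisfies
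\begin{equation}\label{lower}
\int_0^\infty q\ \ge\ \frac KP-C+\frac1{CP}\int_0^{\min(\tau_h,\tau(\infty))}D(\tau)\,d\tau ,
\end{equation}
and the priority feedback of level $P$ ensures $H\le P$ with $\int_0^\infty q\le K/P+C$.

Consequently, for $Q\ge C+K/P_0$ and $\beta\bar hI_0<K/(Q+C)$,
\[
\frac K{Q+C}\le V(Q)\le\frac K{Q-C},
\]
and the upper bound is achieved by the priority feedback of level $K/(Q-C)$.
\end{thm}

\begin{proof}
The statement on the feedback is Proposition \ref{propup}. To prove \eqref{lower}, we may assume that $\int_0^\infty q<\infty$. Then \eqref{cheap} with $t'=0$ shows that the clock reaches every $\sigma<\tau_P$, at a time that we denote by $t(\sigma)$. Put $t_0:=t(P)$.

We first remove the dependence on $I_0$. Let $\delta:=\varphi(0)/(2\beta C_3)$, and let $t'$ be the last time in $[0,t_0]$ at which $I\ge\delta\tau$. Since $I_0>0$, we have $\tau':=\tau(t')>0$, and
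\[
\log\frac{C_1P}{I(t')}\le\log\frac{C_1}\delta+\log\frac P{\tau'} .
\]
On $(t',t_0)$ one has $\dot\tau=\beta I<\beta\delta\tau$. Hence $t_0-t'\ge\log(P/\tau')/(\beta\delta)$. For small $P$, we also have $\varphi_P\ge\varphi(0)/2$ on $[0,P]$. Therefore
\[
\int_{t'}^{t_0}\varphi_P(\tau)\,dt\ge C_3\log\frac P{\tau'} .
\]
Inserting these two bounds in \eqref{cheap} and using Fubini's Theorem, we obtain
\[
\int_0^\infty q\ \ge\ \int_{t_0}^\infty\varphi_P(\tau)\,dt-C\ =\ \int_P^{\tau_P}\big(t(\sigma)-t_0\big)\,|\varphi'(\sigma)|\,d\sigma-C .
\]
Now $T(t_0)\le h(1)P$, so parts (ii) and (iii) of Lemma \ref{lemfast} give
\[
t(\sigma)-t_0\ge\frac{T^\star(\sigma)+D(\sigma)}P-C .
\]
The functions $T^\star$, $D$ and $|\varphi'|$ are bounded, and $[P,\tau_P]$ differs from $[0,\tau_h]$ by a set of measure $O(P)$. Inequality \eqref{lower} thus follows from \eqref{Kparts} and the lower bound on $|\varphi'|$ in Lemma \ref{lemstar}.

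Finally, suppose that a control with budget at most $Q$ has a peak below $K/(Q+C)$. Choose $P<K/(Q+C)$ larger than this peak and than $\beta\bar hI_0$. Then \eqref{lower} gives $Q\ge K/P-C>Q$, a contradiction. The upper bound on $V(Q)$ follows by taking $P=K/(Q-C)$.
\end{proof}

The last term of \eqref{lower} shows that the order of release is forced. If $h$ is strictly increasing, any family of controls with $H\le P$ and budget $K/P+o(1/P)$ has $Z\to Z^\star$ in $L^1(d\tau\,dh)$ as $P\to0$.

The same feedback is also nearly optimal up to every intermediate date. It therefore does not have to be changed when costs are discounted, or weighted by the probability that no vaccine has yet arrived.

\begin{coro}
Let $\beta\bar hI_0\le P\le P_0$. Let $q^P$ be the spending rate of the priority feedback, and $q$ that of any control with $H\le P$. For every nonincreasing function $\rho:[0,\infty)\to[0,1]$,
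\[
\int_0^\infty\rho\,q^P\,dt\le\int_0^\infty\rho\,q\,dt+C\big(1+|\log(P/I_0)|\big).
\]
\end{coro}

\begin{proof}
Since $\rho$ is a mixture of indicators of intervals starting at $0$, it suffices to treat $\rho=\mathbf 1_{[0,t]}$. Let $\theta$ be the inverse of $T^\star$ on $[0,T^\star(\tau_h)]$, extended by the value $\tau_h$. It is Lipschitz. For both controls, Lemma \ref{lemfast} gives
\[
\min(\tau(t),\tau_h)\le\theta(Pt)+CP\qquad\text{for all }t\ge0.
\]
Put $\Phi(t):=\int_0^t\varphi(\theta(Pt''))\,dt''=P^{-1}\int_0^{\theta(Pt)}\varphi J^\star d\tau$. By \eqref{upper}, $\int_0^tq^P\le\Phi(t)+C$.

For the other control, $\varphi_P(\tau(t''))\ge\varphi(\theta(Pt''))-CP$. We use this for $t''\le T^\star(\tau_h)/P$, after which the integrand of $\Phi$ vanishes. Then \eqref{cheap} with $t'=0$ gives $\int_0^tq\ge\Phi(t)-C(1+|\log(P/I_0)|)$.
\end{proof}

\section{Numerical illustrations and discussion}
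\label{secNum}

To measure what targeting brings, we count the budget in person-days as in \cite{MR}, that is $c=\omega=1$. We take $\kappa(d\xi)=\gamma e^{-\gamma\xi}d\xi$ and $A=\gamma\bar hI_0$ in the past. For controls independent of $x$, one then has $H=\gamma\bar hI$. Put
\[
p:=1-S_h,\qquad k_0:=p+(1-p)\log(1-p)=\sum_{n\ge2}\frac{p^n}{n(n-1)} .
\]
By \cite[Proposition 2]{MR} (numbering of the arXiv version), the least peak of $I$ over these controls is $(I_0+k_0)/(\gamma Q+1)$, provided that $\gamma QI_0<k_0$. It is attained by the NSN feedback, whose values are below $p<\bar u$. Hence, as $Q\to\infty$ with $QI_0\to0$, the ratio of the best untargeted peak to $V(Q)$ tends to
\[
G:=\bar hk_0/K .
\]

\begin{prop}\label{propgain}
For $c=\omega=1$ and every risk profile $h$,
\begin{equation}\label{gain}
\frac{{\cal R}_c\,p^2}2\ \le\ \frac K{\bar h}\ \le\ \frac{e^{{\cal R}_cp}-1-{\cal R}_cp}{{\cal R}_c^2},
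\end{equation}
where the right side is $p^2/2$ if ${\cal R}_c=0$. The upper bound is attained for constant $h$, and the lower bound is approached when the risk concentrates near $x=1$. In particular
\[
1<G<2/{\cal R}_c ,
\]
and the constant $2$ cannot be lowered.
\end{prop}

\begin{proof}
Here $\varphi=S_he^{\eps\tau}(\tau_h-\tau)$ on $[0,\tau_h]$. On this interval we have
\[
\bar h(1-e^{-\eps\tau})\le T^\star(\tau)\le\bar hS_h\tau .
\]
The first inequality comes from $s^\star\le e^{-\eps\tau}$. The second is Chebyshev's integral inequality, since $h$ is nondecreasing and $1-s^\star$ is nonincreasing in $x$. Inserting them in \eqref{Kparts} and integrating by parts gives
\[
\eps S_h\int_0^{\tau_h}(\tau_h-\tau)\,d\tau\le\frac K{\bar h}\le S_h^2\int_0^{\tau_h}e^{\eps\tau}(\tau_h-\tau)\,d\tau ,
\]
which is \eqref{gain} because $\eps\tau_h={\cal R}_cp$ and $S_h\tau_h=p$.

The upper bound on $T^\star$ is an equality for constant $h$. The lower one is approached when $h\,dx/\bar h$ tends to the Dirac mass at $1$, because $r(x)\to\tau_h$ as $x\to1$.

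The right side of \eqref{gain} equals $\sum_{n\ge2}{\cal R}_c^{n-2}p^n/n!$, which is less than $k_0$. So $G>1$. The left side gives $G\le2k_0/({\cal R}_cp^2)$. Finally $k_0<p^2$, and $k_0/p^2\to1$ as ${\cal R}_0\to\infty$.
\end{proof}

Table \ref{tab} evaluates these bounds for ${\cal R}_0=3$, the value used in \cite{Morris,MR}.

\begin{table}[ht!]
\centering
\begin{tabular}{c|cccc}
$\bar u$ & $0.75$ & $0.8$ & $0.9$ & $1$\\
${\cal R}_c$ & $0.75$ & $0.6$ & $0.3$ & $0$\\
\hline\hline
$G$ for identical individuals & $1.14$ & $1.18$ & $1.26$ & $1.35$\\
supremum of $G$ over all risk profiles & $1.80$ & $2.25$ & $4.51$ & $\infty$
\end{tabular}
\caption{Factor by which optimal targeting divides the NSN peak, for large budgets.}
\label{tab}
\end{table}

Targeting helps even when all individuals are identical. The NSN strategy keeps restricting people who have already been infected, whereas a release in a fixed order concentrates the effort on people who are more likely to be susceptible.

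The gain from differences in risk, on the other hand, is limited by the quality of the protection. Suppose that one fifth of the population has twenty times the risk of the rest. For $\bar u=1$, formula \eqref{Kdouble} gives $G\simeq5.0$. For $\bar u=0.75$, no risk profile and no policy, however finely targeted, can give more than about $1.8$. Proposition \ref{propgain} thus quantifies, over all policies, the sensitivity to imperfect shielding observed in \cite{CP,SYA}. Note also that $K$ does not depend on $\kappa$: the hospital delay changes the required budget by a bounded amount only.

These conclusions have limits. The constant $C$ in Theorem \ref{main} has not been optimized, and our estimate of it deteriorates when $h(1)/h(0)$ is large or ${\cal R}_c$ is close to one. Mixing is homogeneous, there is no latent period, and a protection acts on the exposure of the protected person but not on their infectiousness. General contact matrices, latency, and costs of protection that increase with risk are not covered, and we make no claim about the priority order in those cases.

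\end{document}
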